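\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem{thm}{Theorem}[paragraph]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pow}{\textsf{Pow}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{On the Stone-\v{C}ech compactification of overt locales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Introduction.}
The compactification $\beta X$ goes back to \v{C}ech \cite{Cech} and Stone \cite{Stone}, and \v{C}ech already warned that its definition is not constructive. Banaschewski and Mulvey \cite{BM} and Johnstone \cite{J82} showed that, for locales, neither choice nor excluded middle is needed. Their constructions still use powersets, which are not available in Aczel's constructive set theory CZF.

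Curi \cite{Cu07,Cu10} investigated what remains without powersets. He proved that, in CZF with the Regular Extension Axiom REA, $\beta X$ exists exactly when the class $Hom(X,[0,1])$ is a set. He also proved that this condition cannot be established for any non-degenerate Boolean locale, so that the theorem in its topos-theoretic form is not constructive. The known sufficient conditions all require the covers of $X$ to be generated by a set. Thus $X$ may be compact regular \cite{Cu10}, or, in stronger systems with choice principles, locally compact \cite{Cu07} or set-presented (Palmgren \cite{Pa}; see also \cite{vdB}).

However, Boolean locales cannot be shown to carry the positivity predicate that belongs to Sambin's original definition of a formal topology \cite{Sa,CuPA}. Locales that carry one are called \emph{overt}. Classically every locale is overt, so that the restriction to overt locales loses nothing of the classical theorem. One may therefore still ask whether the full classical theorem, so formulated, has a constructive and predicative proof.

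In this paper we show that it has: \emph{in CZF, every overt locale has a Stone-\v{C}ech compactification.} No set-presentation is assumed, and neither REA nor any choice principle is used. The theorem follows from the fact that the continuous maps from any overt locale to a set-presented regular locale form a set. Adding the Set Coinduction Scheme, we also obtain the compact \emph{regular} reflection of every overt locale. This answers, for overt locales, the problem posed in \cite{Cu21}.

Over ZF, the compactification theorem for spaces is equivalent to the Prime Ideal Theorem. We then find the corresponding equivalences in constructive set theory. Over CZF$_{exp}$, where Subset Collection is weakened to Exponentiation, they are as follows.

\begin{center}
\begin{tabular}{l|l}
$\beta X$ exists for & if and only if\\ \hline
all discrete $X$ & DR: the Dedekind reals form a set\\
all overt $X$ & DP: the densely decidable subsets of any preorder form a set\\
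all $X$ & BP: for each truth value $r$, the $r$-stable truth values form a set
\end{tabular}
\end{center}

\noindent The first two principles are theorems of CZF. The third raises the strength of CZF to that of Power Kripke-Platek set theory. Finally we construct models showing that the three principles are distinct, and that not even BP implies Subset Collection.

\paragraph{Constructive Set Theory and overt locales.}
We refer to \cite{AR} for CZF, and follow the notation of \cite{Cu10}. Call $r\subseteq A\times C$ \emph{total} if each element of $A$ is related to some element of $C$. Over the other axioms, Subset Collection is equivalent to:

\begin{description}
\item[Fullness] For all sets $A,C$ there is a set $K$ of total subsets of $A\times C$ such that every total subset of $A\times C$ includes a member of $K$.
\end{description}

\noindent Such a $K$ is called \emph{full}. `Finite' always means finitely enumerable.

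A \emph{locale} $X$ is a partially ordered class of \emph{opens}, with finite meets and with joins of all subsets, over which meets distribute. It comes with a \emph{base}: a set $B=B_X$ of opens such that, for every $x$, the class $\{b\in B:b\le x\}$ is a set with join $x$. By Replacement and Restricted Separation, we may separate with any formula that is built from $\le$, the lattice operations and given class functions by means of bounded quantifiers. We call these formulas bounded too. We write $\bar B$ for the set of finite joins of basic opens. Statements about all locales are schemes.

A \emph{continuous map} $f:X\to Y$ is a function $f^-:B_Y\to X$ such that
\begin{itemize}
\item[1.] the opens $f^-(a)$ have join $\top$;
\item[2.] $f^-(a)\wedge f^-(b)=\bigvee\{f^-(c):c\le a\wedge b\}$;
\item[3.] $f^-(a)\le\bigvee_{b\in U}f^-(b)$ whenever $U\subseteq B_Y$ is a set and $a\le\bigvee U$.
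\end{itemize}
Its extension to a frame homomorphism on $Y$ is also denoted by $f^-$. The class of these maps is $Hom(X,Y)$. A locale is \emph{set-presented} if there are sets $C(a)$ of subsets of $B$, indexed by $a\in B$, such that $a\le\bigvee U$ iff $U$ includes a member of $C(a)$.

Let $x^*$ be the pseudocomplement of $x$, and let $x\prec y$ mean $x^*\vee y=\top$. This relation is preserved by finite meets, finite joins and frame homomorphisms, and it survives decreasing $x$ or increasing $y$. Moreover, $x\prec y$ implies $x^{**}\le y$ and $y^*\prec x^*$. A locale is \emph{regular} if each open $y$ is the join of the basic opens $b\prec y$. A \emph{scale} from $x$ to $y$ is a family $(c_p)$ of opens, indexed by the rationals in $[0,1]$, with $c_0=x$, $c_1=y$ and $c_p\prec c_q$ for $p<q$. A locale is \emph{completely regular} if each $a\in B$ is the join of a given set $rc(a)$ of basic opens, each of which admits a scale to $a$. It is \emph{compact} if each basic cover of $\top$ has a finite subcover.

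We use two standard facts, both valid in CZF$_{exp}$.

\begin{itemize}
\item[(C)] If $Y$ is compact, $U\subseteq B_Y$ and $z\prec\bigvee U$, then $z\prec\bigvee u$ for a finite $u\subseteq U$. Hence, if $Y$ is also regular and $z\prec y$, there is $b\in\bar B_Y$ with $z\prec b\prec y$. If $Y$ is compact and completely regular and $z\prec y$, there is a scale from $z$ to $y$.

\item[(U)] If there is a scale from $x$ to $y$ in $X$, there is $f:X\to[0,1]$ with $x\le f^-[0,\frac13)$ and $f^-[0,\frac23)\le y$.
\end{itemize}

\noindent For (C), take a finite subcover of $z^*\vee\bigvee U=\top$; the last assertion follows by joining finitely many scales. In (U), $[0,1]$ is the localic unit interval, which is compact and completely regular \cite{CN}. One puts $c_p=\bot$ for $p<0$ and $c_p=\top$ for $p>1$, and defines $f^-(p,q)=\bigvee\{c_{p'}^*\wedge c_{q'}:p<p'<q'<q\}$; see \cite[IV.1.4]{J82}.

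An open $b$ is \emph{positive} if every set $U$ of opens with $b\le\bigvee U$ is inhabited. A locale is \emph{overt} if it has a base consisting of positive opens. This is equivalent to having a positivity predicate in the sense of \cite{Sa,CSSV}: one restricts the base to the elements satisfying the predicate. For overt $X$ we always use a positive base. Then:

\begin{itemize}
\item[(O1)] if $b\in B$ and $b\le\bigvee U$, there are $c\in B$ and $x\in U$ with $c\le b\wedge x$;
\item[(O2)] no $b\in B$ equals $\bot$, and an open with no element of $B$ below it equals $\bot$.
\end{itemize}

Say that a set $S$ of opens is \emph{separating} if, whenever $x\prec y$, some $s\in S$ satisfies $x\le s\le y^{**}$. Here $x$ and $y$ range over the whole class of opens.

\begin{lem}[The Main Lemma, CZF]\label{main}
Every overt locale has a separating set.
\end{lem}

\pf Let $K$ be a full set of total relations from $B$ to $B\times\{0,1\}$. For $\rho\in K$ put
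$$w_\rho=\bigvee\{c:(\exists b\in B)\,(b,(c,0))\in\rho\},\qquad s_\rho=w_\rho^*.$$
We show that the set $\{s_\rho:\rho\in K\}$ is separating.

Let $x\prec y$. Relate $b\in B$ to $(c,0)$ if $c\le b\wedge x^*$, and to $(c,1)$ if $c\le b\wedge y$. Since $x^*\vee y=\top$, this relation is total by (O1). So it includes some $\rho\in K$. Then $w_\rho\le x^*$, whence $x\le s_\rho$.

Suppose that $b\in B$ and $b\le s_\rho\wedge y^*$, and take $(c,i)$ related to $b$ by $\rho$. If $i=0$, then $c\le w_\rho\wedge s_\rho=\bot$. If $i=1$, then $c\le y\wedge y^*=\bot$. Both cases contradict (O2). Hence $s_\rho\wedge y^*=\bot$, that is, $s_\rho\le y^{**}$.
\eop

The relation used in this proof is total on a domain that does not depend on $x$ and $y$. This is what positivity provides, and it is why no information on the covers of $X$ is needed.

\medskip

\noindent\textbf{Example.} Overt locales need not be set-presented, even when they are completely regular. Let $\Omega_\emptyset$ be the frame of $\neg\neg$-stable subsets of $1=\{0\}$. Let $X$ be the subframe of $\Pow(\omega)\times\Omega_\emptyset$ consisting of the pairs $(U,p)$ such that $0\in p$ implies $\neg\neg\exists n\,[n,\infty)\subseteq U$. The opens $s_n=(\{n\},\emptyset)$ and $t_n=([n,\infty),1)$ form a base. They are complemented, and they are positive since their first components contain $n$. So $X$ is overt and completely regular.

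Suppose $C$ is a set-presentation. For $p\in\Omega_\emptyset$, the set
$$\{s_n:n\in\omega\}\cup\{t_1:0\in p\}\cup\{t_2:0\notin p\}$$
covers $t_0=\top$, so it includes some $V\in C(t_0)$. As $V$ covers $t_0$, we have $\neg\neg(t_1\in V\vee t_2\in V)$, and therefore $p=\{0:t_2\notin V\}$. Thus $\Omega_\emptyset$ is a set. By the Main Lemma of \cite{Cu10}, this cannot be proved in CZF, even with REA, the Presentation Axiom and full Separation.

\paragraph{Small homsets on overt locales.}
Call a locale \emph{admissible} if it is regular and is either set-presented or compact. The localic interval $[0,1]$ is admissible, and so is the localic real line in CZF.

\begin{lem}[CZF$_{exp}$]\label{bound}
If $Y$ is admissible and $Hom(X,Y)$ is included in a set of functions from $B_Y$ to $X$, then $Hom(X,Y)$ is a set.
\end{lem}

\pf Conditions 1 and 2 on continuous maps are bounded. If $Y$ is set-presented, condition 3 need only be checked for $U\in C(a)$. If $Y$ is compact, it need only be checked for finite $U$ and for $U=\{b:b\prec a\}$. Indeed, if $b\prec a\le\bigvee U$, then by (C) a finite subset of $U$ covers $b$. In both cases continuity is a bounded condition.
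\eop

\begin{thm}[CZF]\label{hom}
If $X$ is overt and $Y$ is admissible, then $Hom(X,Y)$ is a set.
\end{thm}

\pf Let $S$ be a separating set for $X$, let $W=\{(c,b)\in B_Y\times B_Y:c\prec b\}$, and let $K$ be a full set of total relations from $W$ to $S$. For $R\in K$ and $a\in B_Y$ define
$$\varphi_R(a)=\bigvee\{s:((c,b),s)\in R\text{ for some }c\prec b\prec a\}.$$
Given $f:X\to Y$, relate $(c,b)\in W$ to $s\in S$ if $f^-(c)\le s\le f^-(b)^{**}$. This relation is total, so it includes some $R\in K$.

If $b\prec a$ then $f^-(b)^{**}\le f^-(a)$, so $\varphi_R(a)\le f^-(a)$. By regularity, $a$ is the join of the $c$ for which $c\prec b\prec a$ for some $b$. Since $R$ is total, $f^-(a)\le\varphi_R(a)$. Hence $Hom(X,Y)\subseteq\{\varphi_R:R\in K\}$, and Lemma \ref{bound} applies.
\eop

\begin{cor}[CZF]\label{CX}
The continuous real-valued functions on an overt locale form a set, and so do those with values in $[0,1]$.
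\end{cor}

\noindent\textbf{Remark.} For arbitrary regular $Y$, the proof shows that $Hom(X,Y)$ is a subclass of a set. So in CZF with full Separation the category of overt regular locales is locally small.

\paragraph{Existence of Stone-\v{C}ech compactification.}
A \emph{Stone-\v{C}ech compactification} of $X$ is a map $\eta:X\to\beta X$ to a compact completely regular locale, through which every map from $X$ to such a locale factors uniquely. Replacing `completely regular' with `regular' gives the \emph{compact regular reflection}.

Both will be built from round ideals, by the method of \cite{BM,Ba}; see \cite{Cu07,Cu21} for other predicative versions. We give the details in order to show that no inductive definition, and so no REA, is involved.

A \emph{proximity} on $X$ consists of a set $S$ of opens, containing $\bot$ and $\top$ and closed under $\wedge$, $\vee$ and ${}^*$, together with a set ${\lhd}\subseteq S\times S$ such that:
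\begin{itemize}
\item[P1.] $s\lhd t$ implies $s\prec t$ and $t^*\lhd s^*$;
\item[P2.] $s'\le s\lhd t\le t'$ implies $s'\lhd t'$, for $s',t'\in S$;
\item[P3.] $\lhd$ is a sublattice of $S\times S$ containing $(\bot,\bot)$ and $(\top,\top)$;
\item[P4.] $s\lhd t$ implies $s\lhd u\lhd t$ for some $u$.
\end{itemize}
A map $f:X\to Y$ is \emph{proximal} if, whenever $z\prec y$ in $Y$, there are $s,t\in S$ with $f^-(z)\le s\lhd t\le f^-(y)$.

\begin{prop}[CZF$_{exp}$]\label{round}
For every proximity on $X$ there are a compact regular locale $L$ and a dense map $\eta:X\to L$ through which every proximal map to a compact regular locale factors uniquely. If for all $s\lhd t$ there is a scale $(c_p)$ from $s$ to $t$ with $c_p\lhd c_q$ for $p<q$, then $L$ is completely regular.
\end{prop}

\pf Let $L$ be the class of those ideals $I$ of the lattice $S$ that are sets and are \emph{round}: for each $s\in I$ there is $t\in I$ with $s\lhd t$. By P2 and P3, $L$ is closed under finite intersections and under set-indexed joins of ideals. So it is a class-frame, with top $S$ and bottom $\{\bot\}$. An element of a join of ideals lies in a finite subjoin, so $L$ is compact.

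For $t\in S$, the set $k(t)=\{s:s\lhd t\}$ is a round ideal. Each $I\in L$ is the join of the $k(t)$ with $t\in I$. Hence the ideals $k(t)$ form a base.

Suppose $s\lhd t$, and interpolate $s\lhd u\lhd v\lhd t$. Then $u^*\in k(s^*)$, $v\in k(t)$ and $u^*\vee v=\top$. So $k(s^*)\vee k(t)=S$, while $k(s^*)\cap k(s)=\{\bot\}$. Thus $k(s)\prec k(t)$, and $L$ is regular. Under the additional hypothesis, $(k(c_p))$ is a scale from $k(s)$ to $k(t)$. Then $rc(I)=\{k(s):s\in I\}$, for basic $I$, witnesses complete regularity.

Put $\eta^-(I)=\bigvee I$. This is a frame homomorphism. It is dense, i.e., $\eta^-(I)=\bot$ only for $I=\{\bot\}$.

Now let $f:X\to Y$ be proximal, with $Y$ compact regular. For $y\in Y$ define the set
$$g(y)=\{s\in S:(\exists b\in\bar B_Y)\ b\prec y\ \&\ s\le f^-(b)\}.$$
It is an ideal. If $z\prec y$, choose $b\in\bar B_Y$ with $z\prec b\prec y$ by (C), and apply proximality to $z\prec b$. This gives:
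\begin{equation}\label{star}
\text{if }z\prec y,\text{ then }f^-(z)\le s\lhd t\text{ for some }s,t\in g(y).
\end{equation}
By (\ref{star}) and P2, $g(y)$ is round. By (\ref{star}) and regularity, $\bigvee g(y)=f^-(y)$.

Clearly $g$ is monotone and $g(\top)=S$. If $s\in g(y)\cap g(y')$ is witnessed by $b$ and $b'$, then $s\le f^-(b\wedge b')$ and $b\wedge b'\prec y\wedge y'$. So $s\in g(y\wedge y')$ by (\ref{star}).

Next let $s\in g(\bigvee_i y_i)$ be witnessed by $b$. The open $\bigvee_iy_i$ is the join of the basic opens $c$ such that $c\prec y_i$ for some $i$. By (C), $b\le c_1\vee\dots\vee c_n$ with $c_m\prec y_{i_m}$. By (\ref{star}) there are $s_m\in g(y_{i_m})$ with $f^-(c_m)\le s_m$. Then $s\le s_1\vee\dots\vee s_n$, so $s\in\bigvee_ig(y_i)$. Thus $g$ is a frame homomorphism with $\eta^-g=f^-$.

Let $g'$ be another one, and let $b\prec y$. Since $\eta^-(g(b)\wedge g'(b^*))=f^-(b\wedge b^*)=\bot$, density gives $g(b)\wedge g'(b^*)=\bot$. As $g'(b^*)\vee g'(y)=\top$, we get $g(b)\le g'(y)$. Hence $g(y)\le g'(y)$ by regularity, and $g=g'$ by symmetry.
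\eop

The next statement was obtained over CZF+REA in \cite{Cu10}.

\begin{prop}[CZF$_{exp}$]\label{crit}
If $Hom(X,[0,1])$ is a set, then $\beta X$ exists.
\end{prop}

\pf Take the opens $f^-[0,q)$, for $f\in Hom(X,[0,1])$ and rational $q$ with $0<q<1$, together with $\bot$ and $\top$. Their closure $S$ under $\wedge$, $\vee$ and ${}^*$ is a set, by recursion on $\omega$. Let $s\lhd t$ mean that there is a scale from $s$ to $t$ with values in $S$. By Exponentiation, $\lhd$ is a set.

For P1, use the scale $(c^*_{1-p})$. For P2, change the endpoints. For P3, use constant scales and pointwise meets and joins. Reparametrizing gives $c_p\lhd c_q$ for $p<q$ in any $S$-valued scale. This proves P4 and the additional hypothesis of Proposition \ref{round}.

It remains to see that each $f:X\to Y$, with $Y$ compact completely regular, is proximal. Let $z\prec y$. By (C) and (U) there is $u:Y\to[0,1]$ with $z\le u^-[0,\frac13)$ and $u^-[0,\frac23)\le y$. The opens $(uf)^-[0,q)$, $\frac13\le q\le\frac23$, form after reparametrization a scale in $S$. So $f^-(z)\le (uf)^-[0,\frac13)\lhd(uf)^-[0,\frac23)\le f^-(y)$.
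\eop

Together with Corollary \ref{CX}, this gives our main result.

\begin{thm}[CZF]\label{SC}
Every overt locale has a Stone-\v{C}ech compactification.
\end{thm}

Without Dependent Choice, a compact regular locale need not be completely regular, and the two reflections may differ. The Set Coinduction Scheme SCS of \cite{Cu21} asserts that the class coinductively defined by a set of rules on a set is a set. We use only the following consequence, proved in \cite[Section 1]{Cu21}: for a binary relation $R$ on a set, with $R$ a set, the largest interpolative subrelation of $R$ is a set. (A relation is interpolative if it satisfies P4.) This consequence also follows from full Separation.

\begin{thm}[CZF+SCS]\label{KR}
Every overt locale has a compact regular reflection.
\end{thm}

\pf Let $S$ be the closure of a separating set under finite meets, finite joins and ${}^*$. Let $\lhd$ be the largest interpolative subrelation of $\prec$ on $S$. Each of the following is an interpolative subrelation of $\prec$ on $S$, and so is included in $\lhd$:
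\begin{itemize}
\item[] the pairs $(t^*,s^*)$ with $s\lhd t$;
\item[] the pairs $(s',t')$ with $s'\le s\lhd t\le t'$ for some $s,t$;
\item[] the meets of two pairs in $\lhd$, and likewise their joins;
\item[] the two pairs $(\bot,\bot)$, $(\top,\top)$.
\end{itemize}
Thus $(S,\lhd)$ is a proximity.

Let $f:X\to Y$ with $Y$ compact regular. By (C), and since $S$ is separating, whenever $z\prec y$ in $Y$ there is $u\in S$ with $f^-(z)\le u\le f^-(y)$. Define a set $R\subseteq S\times S$ by
$$R(s,t)\iff(\exists b,b'\in\bar B_Y)\ b\prec b'\ \&\ s\le f^-(b)\ \&\ f^-(b')\le t.$$
Then $R$ is included in $\prec$. It is interpolative: choose $b\prec b_1\prec b_2\prec b'$ in $\bar B_Y$, and $u\in S$ between $f^-(b_1)$ and $f^-(b_2)$. Hence $R\subseteq{\lhd}$.

Given $z\prec y$, choose $z\prec b\prec b'\prec y$ with $b,b'\in\bar B_Y$. Choose $s\in S$ between $f^-(z)$ and $f^-(b)$, and $t\in S$ between $f^-(b')$ and $f^-(y)$. Then $R(s,t)$. So $f$ is proximal, and Proposition \ref{round} applies.
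\eop

\noindent\textbf{Remarks.} $i.$ As usual, $\eta:X\to\beta X$ is a dense embedding when $X$ is completely regular. By (U), each open $x$ is then the join of the round ideal $\{s:(\exists t\in S)\,s\lhd t\le x\}$.

$ii.$ One cannot ask that $\beta X$ be overt as well. In a compact overt locale, a complemented open is a finite join of positive opens, and so is either $\bot$ or positive. Every decidable subset of $\omega$ extends to a complemented open of $\beta\omega$. So if $\beta\omega$ were overt, every decidable subset of $\omega$ would be empty or non-empty, which is the weak limited principle of omniscience.

\paragraph{The principles required.}
In this section we work in CZF$_{exp}$. We begin with what the existence of $\beta X$ says about $X$; compare \cite[Section 3]{Cu10}.

\begin{lem}\label{nec}
If $\beta X$ exists, there is a set $S$ of opens of $X$ such that, whenever there is a scale from $x$ to $y$, some $s\in S$ satisfies $x\le s\le y$. In particular, the complemented opens of $X$ form a set.
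\end{lem}

\pf Let $S=\{\eta^-(b):b\in\bar B_{\beta X}\}$. Take $f$ as in (U), and factor it as $g\eta$. By (C), some $b\in\bar B_{\beta X}$ lies between $g^-[0,\frac13)$ and $g^-[0,\frac23)$. Then $x\le\eta^-(b)\le y$. If $x$ is complemented, the constant family is a scale from $x$ to $x$, so $x\in S$. Being complemented is the bounded condition $x\prec x$.
\eop

Let $P$ be a set with a preorder that is a set. For $U\subseteq P$ put
$$U^\perp=\{p\in P:(\forall q\le p)\ q\notin U\}.$$
Call a subset $D$ of $P$ \emph{densely decidable} if $D=D^{\perp\perp}$ and every $p$ has some $q\le p$ in $D\cup D^\perp$. For the discrete order these are just the decidable subsets. Classically they are the regular open subsets of $P$.

For $r\subseteq1$, let $\Omega_r$ be the class of $p\subseteq 1$ that are \emph{$r$-stable}, i.e., satisfy $p=(p\to r)\to r$. We consider three axioms.

\begin{description}
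\item[DR] The Dedekind reals form a set.
\item[DP] (Dense Powerset) For every preorder $P$, the densely decidable subsets of $P$ form a set.
\item[BP] (Boolean Powerset) For every $r\subseteq1$, the class $\Omega_r$ is a set.
\end{description}

\begin{thm}\label{eqDP}
The following are equivalent:
\begin{itemize}
\item[(a)] every overt locale has a Stone-\v{C}ech compactification;
\item[(b)] DP;
\item[(c)] $Hom(X,Y)$ is a set for all overt $X$ and admissible $Y$.
\end{itemize}
\end{thm}

\pf That (c) implies (a) is Proposition \ref{crit}.

Assume (a), and let $P$ be a preorder. For down-closed $U\subseteq P$ put
$$jU=\{p:(\forall p'\le p)(\exists q\le p')\,q\in U\}.$$
This is the nucleus of the dense topology. Its fixed points form a locale $X_P$, with base $\{j({\downarrow}p):p\in P\}$. (It is an overlap algebra in Sambin's sense; see \cite{Ci}.) The basic opens are positive, because $U$ is inhabited as soon as $jU$ is. If $U$ is down-closed, then $U^\perp$ is fixed by $j$. So, for densely decidable $D$, both $D$ and $D^\perp$ are opens of $X_P$. They are disjoint and $j(D\cup D^\perp)=P$, so $D$ is complemented. Lemma \ref{nec} and Restricted Separation give (b).

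Assume (b). Let $X$ be overt and $Y$ regular. We shall code each map $X\to Y$ by its behaviour on a generic partition of $Y$ into two pieces. Let
$$P=\{(b,d,e)\in B_X\times\bar B_Y\times\bar B_Y:d^*\vee e^*=\top\},$$
where $(b',d',e')\le(b,d,e)$ means $b'\le b$, $d'\ge d$ and $e'\ge e$. For $f:X\to Y$ put
$$U_f=\{(b,d,e)\in P:b\le f^-(d)\},\qquad V_f=\{(b,d,e)\in P:b\le f^-(e)\}.$$
These sets are down-closed. They are disjoint by (O2), since $d^*\vee e^*=\top$ implies $d\wedge e=\bot$.

Every $(b,d,e)\in P$ has an element of $U_f\cup V_f$ below it. Indeed, by regularity $Y$ is covered by the basic opens $c$ with $c\prec e^*$ or $c\prec d^*$. By (O1) there are such a $c$ and a basic $b'\le b\wedge f^-(c)$. If $c\prec e^*$, then
$$(d\vee c)^*\vee e^*=(d^*\vee e^*)\wedge(c^*\vee e^*)=\top,$$
so $(b',d\vee c,e)\in U_f$. If $c\prec d^*$, then likewise $(b',d,e\vee c)\in V_f$.

Put $D_f=V_f^\perp$. Then $D_f=D_f^{\perp\perp}$, $U_f\subseteq D_f$ and $V_f\subseteq D_f^\perp$. So $D_f$ is densely decidable. We claim that, for $a\in B_Y$,
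\begin{equation}\label{recover}
f^-(a)=\bigvee\{b\in B_X:(\exists d\in B_Y)\ d\prec a\ \&\ (b,d,\bot)\in D_f\}.
\end{equation}
The inequality $\le$ holds because $f^-(a)=\bigvee_{d\prec a}f^-(d)$ and $U_f\subseteq D_f$.

Conversely, let $d\prec a$ and $(b,d,\bot)\in D_f$, and let $c\prec d^*$ be basic. If $b'\le b\wedge f^-(c)$ were basic, then $(b',d,c)$ would be an element of $V_f$ below $(b,d,\bot)$, which is impossible. So $b\wedge f^-(c)=\bot$ by (O2). Taking the join over $c$, we get $b\wedge f^-(d^*)=\bot$. Since $f^-(d^*)\vee f^-(a)=\top$, it follows that $b\le f^-(a)$.

The right-hand side of (\ref{recover}) defines a function $B_Y\to X$ from any densely decidable subset of $P$. By DP and Replacement these functions form a set. Now (c) follows from Lemma \ref{bound}.
\eop

\begin{thm}\label{eqDR}
The following are equivalent:
\begin{itemize}
\item[(a)] every discrete locale $\Pow(A)$ has a Stone-\v{C}ech compactification;
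\item[(b)] $\beta\omega$ exists;
\item[(c)] DR.
\end{itemize}
\end{thm}

\pf Maps $\Pow(A)\to[0,1]$ correspond to functions from $A$ to the Dedekind reals between $0$ and $1$. So (c) implies (a), by Exponentiation and Proposition \ref{crit}. Trivially (a) implies (b).

Assume (b), and let $S$ be given by Lemma \ref{nec}. Enumerate the pairs of rationals $p<q$ as $(p_n,q_n)$. For a Dedekind real $x$, the sets
$$c_u=\{n:x<p_n+u(q_n-p_n)\}$$
form a scale in $\Pow(\omega)$, because $x$ is located. Take $s\in S$ with $c_0\subseteq s\subseteq c_1$. If $n\in s$, then $x<q_n$. If $x<q$, there is $n$ with $x<p_n$ and $q_n=q$, and then $n\in s$. So the upper cut of $x$ is $\{q_n:n\in s\}$. Replacement and Restricted Separation give (c).
\eop

\begin{thm}\label{eqBP}
The following are equivalent:
\begin{itemize}
\item[(a)] every locale has a Stone-\v{C}ech compactification;
\item[(b)] every Boolean locale has a set of opens;
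\item[(c)] BP;
\item[(d)] $Hom(X,Y)$ is a set for all $X$ and all admissible $Y$.
\end{itemize}
\end{thm}

\pf By Lemma \ref{nec}, (a) implies (b). Each $\Omega_r$ is a Boolean locale with base $\{1\}$, so (b) implies (c). By Proposition \ref{crit}, (d) implies (a).

Assume (c). For $b,c\in B_X$ let $r_{bc}=\{0:b\wedge c=\bot\}$. Let $F$ be the set of functions from $B_X\times B_X$ to the set $\bigcup_{b,c}\Omega_{r_{bc}}$. For $\phi\in F$ put
$$z_\phi=\bigvee\{b\in B_X:(\forall c\in B_X)\ 0\in\phi(b,c)\}.$$
Given an open $x$, define $\phi(b,c)=\{0:c\le x\}\to r_{bc}$. A truth value of the form $p\to r$ is $r$-stable, so $\phi\in F$, and $z_\phi=x^*$. Hence the set $Z=\{z_\phi:\phi\in F\}$ contains all pseudocomplements.

For $f:X\to Y$ with $Y$ regular, we have $f^-(a)=\bigvee_{b\prec a}f^-(b)^{**}$. So $f^-$ is among the functions $a\mapsto\bigvee_{b\prec a}\sigma(b)$ with $\sigma:B_Y\to Z$. These form a set, and Lemma \ref{bound} gives (d).
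\eop

The Negative Power Set Axiom says that the $\neg\neg$-stable subsets of any set form a set. By Exponentiation, it is equivalent to $\Omega_\emptyset$ being a set. Rathjen \cite{Ra} proved that CZF with this axiom, CZF with Powerset, and Power Kripke-Platek set theory KP$(\mathcal P)$ have the same proof-theoretic strength.

\begin{cor}
If some Boolean locale with $\top\ne\bot$ has a Stone-\v{C}ech compactification, then the Negative Power Set Axiom holds. The theory obtained by adding to CZF the existence of $\beta X$ for all $X$ has the strength of KP$(\mathcal P)$.
\end{cor}

\pf Such a locale $X$ is a set by Lemma \ref{nec}. For $p\subseteq1$, the open $\bigvee\{\top:0\in p\}$ differs from $\bot$ iff $\neg\neg\,0\in p$. So $\Omega_\emptyset$ is the range of the function $x\mapsto\{0:x\ne\bot\}$ on $X$. For the second assertion, note that Powerset implies BP, and BP implies that $\Omega_\emptyset$ is a set.
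\eop

\noindent The argument for the first assertion is close to that used by de Jong and Escard\'o \cite{dJE} for small complete posets in univalent foundations.

\paragraph{Independence results.}
By the preceding theorems, over CZF$_{exp}$,
$$\text{Fullness}\Rightarrow\text{DP},\qquad\text{BP}\Rightarrow\text{DP}\Rightarrow\text{DR}.$$
Fullness does not imply BP \cite{Cu10}, and CZF$_{exp}$ does not prove DR \cite{LR}. In particular, $\beta\omega$ cannot be constructed in CZF$_{exp}$. We now decide the remaining implications.

\begin{thm}\label{ind}
If ZF is consistent, then so are
\begin{itemize}
\item[(a)] CZF$_{exp}$ + BP + $\neg$Fullness;
\item[(b)] CZF$_{exp}$ + DR + $\neg$DP.
\end{itemize}
\end{thm}

The models keep adding generic points of a space $T$. They are inspired by the semantics with settling of Lubarsky and Rathjen \cite{LR,Lu}, where local connectedness is also what secures Exponentiation. We need no result from those papers.

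Work in ZF, and fix a non-empty space $T$. Let $H_n$ be the frame of opens of $T^n$, and let $V_n$ be the $H_n$-valued universe \cite{Gr}. Its elements are $H_n$-valued functions on sets of earlier elements, and it validates IZF. Identify $U\in H_n$ with $U\times T\in H_{n+1}$. The projection is an open surjection, so this embedding preserves all joins, all meets and implication. Hence $V_n\subseteq V_{n+1}$, and a bounded formula $\theta$ of set theory with parameters in $V_n$ has the same value $\tv\theta$ in every $V_m$, $m\ge n$. A \emph{box} is a set $U\times W$ with $U\in H_n$ and $W\subseteq T$ open and non-empty.

For a formula $\phi$ with parameters in $V_n$, define $|\phi|_n\in H_n$ as follows.
\begin{itemize}
\item[] For atomic $\phi$ it is $\tv\phi$. The connectives $\bot,\wedge,\vee$ are interpreted by $\emptyset,\cap,\cup$.
\item[] $|\exists x\,\phi(x)|_n=\bigcup_{x\in V_n}|\phi(x)|_n$.
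\item[] $|\phi\to\psi|_n$ is the largest $U\in H_n$ with $U\cap|\phi|_m\subseteq|\psi|_m$ for all $m\ge n$.
\item[] $|\forall x\,\phi(x)|_n$ is the largest $U\in H_n$ with $U\subseteq|\phi(x)|_m$ for all $m\ge n$, $x\in V_m$.
\end{itemize}
This is the usual forcing over the poset of pairs $(n,U)$, where $(m,U')\le(n,U)$ if $m\ge n$ and $U'\subseteq U$, and $(n,U)$ is covered by the $(n,U_i)$ when $U=\bigcup U_i$. So it is monotone in $n$ and sound for intuitionistic logic with equality. Call the model $M(T)$.

By induction, $|\theta|_n=\tv\theta$ for bounded $\theta$. For $a\in V_n$, $m\ge n$ and $z\in V_m$, we have $\tv{z\in a}=\bigcup_{x\in\dom\,a}(a(x)\cap\tv{z=x})$. Therefore, for $U\in H_n$,
\begin{equation}\label{bq}
U\subseteq|(\forall x\in a)\phi(x)|_n\iff U\cap a(x)\subseteq|\phi(x)|_n\text{ for all }x\in\dom\,a.
\end{equation}

\begin{lem}\label{axioms}
$M(T)$ validates all axioms of CZF other than Subset Collection.
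\end{lem}

\pf Extensionality, Pair, Union, Infinity and the instances of Restricted Separation can be written as $\forall\vec a\,\exists y\,\theta$ with $\theta$ bounded. They hold in each $V_n$, and so in $M(T)$.

For Set Induction, let $U\subseteq|\forall x((\forall y\in x)\phi(y)\to\phi(x))|_n$. For each $m\ge n$, induction on the rank of $x\in V_m$, using (\ref{bq}), gives $U\subseteq|\phi(x)|_m$.

For Strong Collection, let $U\subseteq|(\forall x\in a)\exists y\,\phi(x,y)|_n$. Since $H_n$ is a set, Collection in ZF yields a set $E\subseteq V_n$ such that $U\cap a(x)\subseteq\bigcup_{y\in E}|\phi(x,y)|_n$ for all $x\in\dom\,a$. Define $b\in V_n$, with domain $E$, by
$$b(y)=\bigcup_{x\in\dom\,a}\big(a(x)\cap|\phi(x,y)|_n\big).$$
By (\ref{bq}), $U$ forces both $(\forall x\in a)(\exists y\in b)\phi$ and $(\forall y\in b)(\exists x\in a)\phi$.
\eop

Say that an open $O\subseteq T^{m+1}$ is \emph{constant} on the box $U\times W$ if, for every $u\in U$, the slice $\{t\in W:(u,t)\in O\}$ is $\emptyset$ or $W$.

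\begin{lem}\label{const}
Let $c\in V_n$, and let $\theta(z)$ be a bounded formula with parameters in $V_n$ that includes the conjunct $z\subseteq c$. Suppose that, for all $m\ge n$ and $z\in V_{m+1}$, the open $\tv{\theta(z)}$ is a union of boxes on which all $\tv{x\in z}$, $x\in\dom\,c$, are constant. Then $T^n$ forces that $\{z:\theta(z)\}$ is a set.
\end{lem}

\pf On such a box $U\times W$ we have $\tv{x\in z}\cap(U\times W)=U_x\times W$, with $U_x\in H_m$. The function $z':x\mapsto U_x$ on $\dom\,c$ belongs to $V_m$. Since $z\subseteq c$ holds on the box, $U\times W\subseteq\tv{z=z'}$. Repeating this step, for every $z$ of any stage we get
$$\tv{\theta(z)}\subseteq\bigcup_{z'\in V_n}\big(\tv{z=z'}\cap\tv{\theta(z')}\big).$$
So $\tv{\theta(z)}\subseteq\tv{z\in s}$, where $s$ is the powerset of $c$ computed in $V_n$. Now apply Restricted Separation to $s$.
\eop

\begin{lem}\label{exp}
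If $T$ is locally connected, then $M(T)$ validates CZF$_{exp}$.
\end{lem}

\pf Let $a,b\in V_n$. Let $c\in V_n$ be the standard name for $a\times b$, whose domain consists of the pairs $\langle x,y\rangle$ with $x\in\dom\,a$, $y\in\dom\,b$. Let $z\in V_{m+1}$, $m\ge n$, be a function from $a$ to $b$ on a box $U\times W$ with $W$ connected. Fix $u\in U$ and $x\in\dom\,a$, and put
$$W_y=\{t\in W:(u,t)\in\tv{\langle x,y\rangle\in z}\}\qquad(y\in\dom\,b).$$
Suppose some $W_y$ is non-empty. Then $u\in\tv{x\in a}$, so the open sets $W_{y'}$ cover $W$. If two of them, $W_{y'}$ and $W_{y''}$, meet, then $u\in\tv{y'=y''}$, and so they coincide. By connectedness $W_y=W$. Thus Lemma \ref{const} gives Exponentiation.
\eop

\noindent\textbf{Proof of Theorem \ref{ind}.} (a) Let $T$ be $\omega$ with the cofinite topology. Any two non-empty opens meet, so $T$ is locally connected.

Let $O\in H_{m+1}$ and $R\in H_m$, and let $\pi:T^{m+1}\to T^m$ be the projection. Every non-empty slice of $O$ meets every non-empty open $W$. So a box $U\times W$ is included in $O\to R$ iff $U\cap\pi(O)\subseteq R$. Hence $O\to R$ belongs to $H_m$. Now let $r\in V_m$, $z\in V_{m+1}$ and $R=\tv{0\in r}$. On any box where $z$ is an $r$-stable subset of $1$, the open $\tv{0\in z}$ agrees with $(\tv{0\in z}\to R)\to R$, and so is constant. By Lemma \ref{const}, BP holds.

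Suppose a non-empty $U\in H_n$ forces $K\in V_n$ to be a full set of total relations from $\omega$ to $\{0,1\}$. Define $\rho\in V_{n+1}$, a name for a subset of $\omega\times\{0,1\}$, by
$$\tv{(k,i)\in\rho}=\{(u,t):t\ne2k+i\}.$$
It is total everywhere. So there are $r\in\dom\,K\subseteq V_n$ and a non-empty box $U'\times W$ on which $r$ is total and included in $\rho$. Choose $u\in U'$, and $k$ with $2k,2k+1\in W$. By totality, $u\in\tv{(k,i)\in r}$ for some $i$. Then $\{u\}\times W\subseteq\tv{(k,i)\in\rho}$, contradicting $2k+i\in W$. Hence $M(T)$ validates $\neg$Fullness.

\smallskip

(b) We use a linear order of the kind introduced by L\"auchli \cite{La}. It is consistent with ZF that there is a non-empty dense linear order $T$ without endpoints, every subset of which is a finite union of points and intervals with endpoints in $T\cup\{\pm\infty\}$. The atoms of Mostowski's ordered model have this property, and it transfers to ZF by the Jech-Sochor theorem \cite[Section 4.5 and Theorem 6.1]{Jech}. Work in such a universe, and give $T$ the order topology.

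The order $T$ is Dedekind complete, so its intervals are connected, and $M(T)$ validates CZF$_{exp}$. Every continuous real function $g$ on an interval $W$ is constant. Otherwise its range would include a set $J$ with infinitely many components, whereas $g^{-1}(J)$, and hence $J$, is a finite union of connected sets.

Let $z\in V_{m+1}$ be the upper cut of a Dedekind real on a box $U\times W$, with $W$ an interval. As in any topological model, there is a continuous $g:U\times W\to\mathbb R$ such that $\tv{q\in z}\cap(U\times W)=\{g<q\}$ for all rational $q$. Each $g(u,\cdot)$ is constant. By Lemma \ref{const}, DR holds.

Let $P$ be the set of pairs $(a,b)$ with $a<b$ in $T$, where $(a',b')\le(a,b)$ iff $a\le a'$ and $b'\le b$. Regard $P$ as an element of $V_0$. For any $n$, define $D\in V_{n+1}$, a name for a subset of $P$, by
$$\tv{(a,b)\in D}=\{(u,t):t<a\}.$$
Then $\tv{(a,b)\in D^\perp}$ is the interior of $\bigcap_{a\le a'<b}\{t>a'\}$, which is $\{t>b\}$. Symmetrically, $\tv{(a,b)\in D^{\perp\perp}}=\{t<a\}$. If $a<a'<b'<b$, then $\tv{(b',b)\in D}$ and $\tv{(a,a')\in D^\perp}$ cover $T^{n+1}$. So $D$ is densely decidable everywhere.

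Suppose a non-empty $U\in H_n$ forces $s\in V_n$ to contain all densely decidable subsets of $P$. Then $D$ equals some $D'\in\dom\,s\subseteq V_n$ on a non-empty box $U'\times W$. So every $\tv{(a,b)\in D}$ is constant on this box. But for $a\in W$, the slice $\{t\in W:t<a\}$ is neither $\emptyset$ nor $W$. Hence $M(T)$ validates $\neg$DP.
\eop

\paragraph{Conclusion.}
Over ZF, the theorem `every locale has a Stone-\v{C}ech compactification' and the theorem `every overt locale has one' say the same thing. Constructively they are far apart. The first is a powerset axiom, and takes CZF to the strength of KP$(\mathcal P)$. The second is provable in CZF, and needs only a principle strictly weaker than Subset Collection. The impredicativity found in \cite{Cu10} is therefore due to the lack of a positivity predicate, and the classical theorem has a constructive and predicative version in its full generality. We leave open whether SCS can be removed from Theorem \ref{KR}.

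{\small
\begin{thebibliography}{99}
\bibitem{AR} P. Aczel, M. Rathjen, \emph{Notes on constructive set theory}. Institut Mittag-Leffler, Report 40, 2000/2001.
\bibitem{Ba} B. Banaschewski, Compactification of frames. \emph{Math. Nachr.} 149 (1990).
\bibitem{BM} B. Banaschewski, C. J. Mulvey, Stone-\v{C}ech compactification of locales I, II. \emph{Houston J. Math.} 6 (1980); \emph{J. Pure Appl. Algebra} 33 (1984).
\bibitem{vdB} B. van den Berg, Non-deterministic inductive definitions. \emph{Arch. Math. Logic} 52 (2013); arXiv:1104.2744.
\bibitem{Cech} E. \v{C}ech, On bicompact spaces. \emph{Ann. of Math.} 38 (1937).
\bibitem{CN} J. Cederquist, S. Negri, A constructive proof of the Heine-Borel covering theorem for formal reals. In \emph{Types for Proofs and Programs}, LNCS 1158, 1996.
\bibitem{Ci} F. Ciraulo, Overlap algebras as almost discrete locales. arXiv:1601.04830.
\bibitem{CSSV} T. Coquand, G. Sambin, J. Smith, S. Valentini, Inductively generated formal topologies. \emph{Ann. Pure Appl. Logic} 124 (2003).
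\bibitem{Cu07} G. Curi, Exact approximations to Stone-\v{C}ech compactification. \emph{Ann. Pure Appl. Logic} 146 (2007).
\bibitem{Cu10} G. Curi, On the existence of Stone-\v{C}ech compactification. \emph{J. Symbolic Logic} 75 (2010); arXiv:0906.5146.
\bibitem{CuPA} G. Curi, On some peculiar aspects of the constructive theory of point-free spaces. \emph{Math. Log. Quart.} 56 (2010); arXiv:0907.4134.
\bibitem{Cu21} G. Curi, Constructive strong regularity and the extension property of a compactification. arXiv:2105.07457.
\bibitem{Gr} R. J. Grayson, Heyting-valued models for intuitionistic set theory. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, 1979.
\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}. North-Holland, 1973.
\bibitem{J82} P. T. Johnstone, \emph{Stone Spaces}. Cambridge University Press, 1982.
\bibitem{dJE} T. de Jong, M. H. Escard\'o, On small types in univalent foundations. \emph{Log. Methods Comput. Sci.} 19 (2023).
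\bibitem{La} H. L\"auchli, Auswahlaxiom in der Algebra. \emph{Comment. Math. Helv.} 37 (1962).
\bibitem{Lu} R. S. Lubarsky, Topological forcing semantics with settling. \emph{Ann. Pure Appl. Logic} 163 (2012); arXiv:1510.00719.
\bibitem{LR} R. S. Lubarsky, M. Rathjen, On the constructive Dedekind reals. \emph{Logic and Analysis} 1 (2008); arXiv:1510.00641.
\bibitem{Pa} E. Palmgren, Predicativity problems in point-free topology. In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, 2006.
\bibitem{Ra} M. Rathjen, Constructive Zermelo-Fraenkel set theory, power set, and the calculus of constructions. In \emph{Epistemology versus Ontology}, Springer, 2012, 313--349.
\bibitem{Sa} G. Sambin, Intuitionistic formal spaces: a first communication. In \emph{Mathematical Logic and its Applications}, Plenum, 1987.
\bibitem{Stone} M. H. Stone, Applications of the theory of Boolean rings to general topology. \emph{Trans. Amer. Math. Soc.} 41 (1937).
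\end{thebibliography}
}
\end{document}
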